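\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}

\newcommand{\V}{\mathcal V}
\newcommand{\Vh}{\widehat{\mathcal V}}
\newcommand{\A}{\mathbb A}
\newcommand{\Astr}{\mathbb A^{\mathrm{str}}}
\newcommand{\dg}{\mathsf{dg}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Funs}{\mathsf{Fun}^{\mathrm{str}}}
\newcommand{\Ms}{M^{\mathrm{str}}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\h}{\mathbf h}
\newcommand{\w}{\mathbf w}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Algc}{\operatorname{Alg}_{\mathrm{cat}}}
\newcommand{\Cat}{\operatorname{Cat}_\infty}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
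\DeclareMathOperator{\Cone}{Cone}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Unitalities and mapping spaces over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that strictly unital and unital $A_\infty$-categories have the same homotopy theory over every monoidal dg-category with shifts and cones. It suffices to invert the functors that are bijective on objects and are chain homotopy equivalences on morphisms. We identify this homotopy theory with one of enriched infinity-categories. After inverting homotopy equivalences, $A_\infty$-functors compute mapping spaces naturally and with no projectivity hypothesis; over a commutative dg ring they also compute internal homs. This extends theorems of Tanaka and of Canonaco--Ornaghi--Stellari.
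\end{abstract}

\tableofcontents

\section{Introduction}

Fix a monoidal dg-category $\V$ over $\ZZ$, with monoidal unit $\one$. We call $\V$ a \emph{base} if it is strongly pretriangulated, meaning that it has a zero object, shifts and mapping cones. A base is \emph{cocomplete} if it has all small dg colimits and $\otimes$ preserves them in each variable. The first example is the dg-category $\Ch_k$ of complexes over a commutative ring $k$. Other cocomplete bases are dg modules over a commutative dg ring (this includes $\ZZ/2$-graded complexes), dg bimodules over any dg ring, and complexes of sheaves of modules on a scheme. Bounded complexes of Banach spaces, or of finitely generated projective $k$-modules, form bases that are not cocomplete.

An \emph{$A_\infty$-category $A$ over $\V$} has a set of objects and morphism objects $A(x,y)\in\V$. Its operations $m^n$ for $n\geq2$, and the components $f_n$ of an $A_\infty$-functor, are homogeneous morphisms of $\V$. They satisfy the usual relations, in which the terms containing $m^1$ are read as the differential of a morphism complex of $\V$.

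A closed degree-zero map $e:\one\to A(x,x)$ is a \emph{unit} if multiplication by $e$ is homotopic to the identity on every $A(x,y)$ and $A(y,x)$. It is \emph{strict} if these multiplications equal the identity and every higher operation vanishes on $e$. A functor is \emph{unital} if it preserves units, and \emph{strictly unital} if it preserves strict units and its higher components vanish on them. We obtain ordinary categories
\[
\dg\subset\Astr\subset\A
\]
of $\V$-enriched categories and enriched functors, of strictly unital $A_\infty$-categories and functors, and of unital ones. We refer to objects of $\dg$ as dg-categories over $\V$.

A unital $A$ has a homotopy category $H^0A$, with morphism groups $H^0\V(\one,A(x,y))$. Call a functor $f$ a \emph{local equivalence} if each $f_1:A(x,y)\to B(fx,fy)$ is a homotopy equivalence in $\V$. We write $\h$ for the class of local equivalences that are essentially surjective on $H^0$, and $\h_0$ for those that are bijective on objects. Over $\Ch_k$ we also have the class $\w$ of quasi-equivalences, and
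\[
\h_0\subset\h\subset\w .
\]
The second inclusion is proper already for $k=\ZZ$. All localizations below are $\infty$-categorical.

\subsection{Main results}

Tanaka \cite[Theorem~1.1]{Tan} proved that $\Astr[\w^{-1}]\to\A[\w^{-1}]$ is an equivalence when $\V=\Ch_k$. Our first result frees this statement from both the ring and the quasi-equivalences.

\begin{theorem}\label{main}
Let $\V$ be any base. Let $W$ be any class of morphisms of $\A$ that contains $\h_0$ and has the two-out-of-three property.
\begin{enumerate}[(a)]
\item The inclusion induces an equivalence $\Astr[W^{-1}]\to\A[W^{-1}]$.
\item If $\V$ is cocomplete, the inclusion induces an equivalence $\dg[W^{-1}]\to\Astr[W^{-1}]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Neither hypothesis on $\V$ can be dropped. Part (a) fails for graded vector spaces, which lack cones, and part (b) fails for finite-dimensional complexes (Section~\ref{sharp}).

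The proof in \cite{Tan} uses a strictification functor built from infinite direct sums, which a general base does not have. We compare mapping spaces directly, by filtering cochains by the number of inputs that are not units.
\end{remark}

Let $\V_\infty$ be the monoidal $\infty$-category obtained from $Z^0\V$ by inverting homotopy equivalences. Let $\Algc(\V_\infty)_{\mathrm{Set}}$ be the Gepner--Haugseng $\infty$-category of categorical algebras having a set of objects. Inverting its fully faithful and essentially surjective maps gives the $\infty$-category $\Cat^{\V_\infty}$ of enriched $\infty$-categories; see \cite[Theorem~5.3.17]{GH}.

\begin{theorem}\label{enriched}
For every base $\V$ there are equivalences
\[
\A[\h_0^{-1}]\simeq\Algc(\V_\infty)_{\mathrm{Set}},
\qquad
\A[\h^{-1}]\simeq\Cat^{\V_\infty}.
\]
\end{theorem}

Next, let $\Fun(A,B)$ be the $A_\infty$-category of unital functors. Over a general base it is an $A_\infty$-category over $\ZZ$. Let $N(-)^\sim$ denote the part of the semisimplicial $A_\infty$-nerve in which all edges are invertible, regarded as a space.

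\begin{theorem}\label{maps}
Let $A$ and $B$ be arbitrary unital $A_\infty$-categories over a base $\V$.
\begin{enumerate}[(a)]
\item There is an equivalence $N(\Fun(A,B))^\sim\simeq\Map_{\A[\h^{-1}]}(A,B)$, natural in $A$ and $B$.
\item Let $\V$ be the base of dg modules over a commutative dg ring. The symmetric monoidal structure on $\A[\h^{-1}]\simeq\dg[\h^{-1}]$ induced by the tensor product of dg-categories is closed, and its internal hom is $\Fun(A,B)$, naturally in $A$ and $B$.
\end{enumerate}
\end{theorem}

Projectivity enters only when one passes from $\h$ to $\w$. Call $A$ \emph{homotopically projective} if $\Hom_k(A(x,y),-)$ preserves acyclic complexes for all $x,y$. This is the hypothesis of \cite[Theorem~1.5]{Tan}, and it is the optimal one:

\begin{corollary}\label{hproj}
Let $A$ be unital over $\Ch_k$. The natural map $N(\Fun(A,B))^\sim\to\Map_{\A[\w^{-1}]}(A,B)$ is an equivalence for all unital $B$ if and only if $A$ is homotopically projective.
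\end{corollary}

\subsection{Two rows of equivalent $\infty$-categories}

Take $\V=\Ch_k$. Then $\V_\infty$ is the $\infty$-category $\mathcal K(k)$ of complexes up to chain homotopy; let $\mathcal D(k)$ be the derived $\infty$-category. Every horizontal map below is an equivalence.
\[
\xymatrix{
\dg[\h^{-1}]\ar[r]\ar[d]&\Astr[\h^{-1}]\ar[r]\ar[d]&\A[\h^{-1}]\ar[r]\ar[d]&\Cat^{\mathcal K(k)}\\
\dg[\w^{-1}]\ar[r]&\Astr[\w^{-1}]\ar[r]&\A[\w^{-1}]\ar[r]&\Cat^{\mathcal D(k)}
}
\]
The bottom row is known. Its first map is treated by Pascaleff \cite{Pas} over a field and by Canonaco--Ornaghi--Stellari \cite{COS} over a ring. The second is Tanaka's theorem, reproved in \cite{COS}, and the third comes from Haugseng's rectification theorem \cite{Hau}. Its mapping spaces and internal homs are described in \cite{To,Fa2,COS,Tan}. The paper \cite{COS} also adds cohomologically unital categories to this row. They cannot be added to the top row: an acyclic, non-contractible complex with zero products is cohomologically unital, but is not homotopy equivalent to a unital algebra.

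Joyce \cite{Joy} has recently constructed explicit quasi-categories of $A_\infty$-categories over a commutative ring and related them to localizations. Over $\Ch_k$, the first two maps of the top row and Theorem~\ref{maps}(a) are close to that work and to the methods of \cite{COS}, and we claim no priority for these special cases. Our contribution is the passage to arbitrary bases, including those without infinite sums, together with Theorem~\ref{enriched}, Theorem~\ref{maps}(b) and the optimality statements.

Several ideas are borrowed. Anno--Arkhipov--Logvinenko \cite{AAL} study $A_\infty$-structures and homotopy units in monoidal dg-categories by enlarging the ambient category, as we do. Strictification of individual categories and functors, in particular by the Yoneda embedding, goes back to \cite{LH,Sei,LM}. That coherent units are essentially unique is a principle established in other settings by Lurie \cite[\S5.4.3]{HA} and Muro \cite{Mu}. Further tools are credited where they appear.

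\subsection{Applications}

\subsubsection{Strict units in finite rank}
Let $\V$ consist of bounded complexes of finitely generated projective $k$-modules. Theorem~\ref{main}(a) says that any homotopy coherent diagram of unital $A_\infty$-categories with such morphism complexes lifts, essentially uniquely, to the strictly unital theory with the same finiteness condition. By Theorem~\ref{enriched}, either theory models $\infty$-categories enriched in perfect complexes.

\subsubsection{Rectification up to chain homotopy}
The top row above rectifies $\mathcal K(k)$-enriched $\infty$-categories to dg-categories. Haugseng's theorem does not apply to this situation as it stands, because the model structure for chain homotopy equivalences is not cofibrantly generated when $k=\ZZ$ \cite{CH}.

\subsubsection{Naturality of derived internal homs}
By Corollary~\ref{hproj} and the existence of resolutions \cite[Remark~1.8]{Tan}, the homotopically projective objects span a full subcategory of $\A[\h^{-1}]$ equivalent to $\A[\w^{-1}]$. Its inclusion is left adjoint to the localization functor, and it is closed under $\otimes$. Theorem~\ref{maps} therefore makes both equivalences of \cite[Theorem~1.5]{Tan} natural. Their naturality was left open there.

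\section{Unitalities}

\subsection{Recognizing mapping spaces in a localization}

The following is a variant of the Dwyer--Kan description of mapping spaces by simplicial resolutions \cite{DK}. Let $I$ be either $\Delta$ or its subcategory of injections, and let $|-|$ denote the colimit in spaces over $I^\op$.

\begin{prop}\label{frames}
Let $\mathcal C$ be a category, $W$ a class of morphisms, and $P_\bullet$ an $I^\op$-diagram of endofunctors of $\mathcal C$. Assume that $P_0=\id$ and that all structure maps $P_nB\to P_mB$ lie in $W$. Assume there are isomorphisms $P_mP_nB\cong P_nP_mB$, natural in $m$ and $n$, which are identities when $m=0$ or $n=0$.

Fix an object $A$. If $B\mapsto|\Hom_{\mathcal C}(A,P_\bullet B)|$ sends $W$ to equivalences, then the natural map
\[
|\Hom_{\mathcal C}(A,P_\bullet B)|\to|\Map_{\mathcal C[W^{-1}]}(A,P_\bullet B)|\simeq\Map_{\mathcal C[W^{-1}]}(A,B)
\]
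is an equivalence for every $B$.
\end{prop}

\begin{proof}
For a functor $G$ from $\mathcal C$ to spaces, put $\Theta G(B)=|G(P_\bullet B)|$, and let $\gamma_G:G\to\Theta G$ be the inclusion of the $0$th term. If $G$ inverts $W$, then $\gamma_G$ is an equivalence, since $I$ is weakly contractible.

Put $F=\Hom_{\mathcal C}(A,-)$ and $L=\Map_{\mathcal C[W^{-1}]}(A,-)$. We must show that $\ell:F\to L$ induces an equivalence $\Theta\ell$. By the Yoneda lemma, $\ell$ is the initial map from $F$ to a functor inverting $W$. Hence $\gamma_F\simeq\phi\ell$ for some $\phi:L\to\Theta F$.

We have $\Theta\ell\circ\phi\circ\ell\simeq\gamma_L\circ\ell$, so $\Theta\ell\circ\phi\simeq\gamma_L$ by the same universal property. Thus $\Theta\ell$ has a right inverse. On the other hand $\Theta\phi\circ\Theta\ell\simeq\Theta\gamma_F$. Exchanging $m$ and $n$ identifies this map, at each $B$, with the equivalence $\gamma_{\Theta F}$. Thus $\Theta\ell$ also has a left inverse.
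\end{proof}

\subsection{Notation and conventions}

\begin{notation}[$\Vh$]
Enlarge the universe so that $\V$ is small. Let $\Vh$ be the dg-category of dg functors $\V^\op\to\Ch_\ZZ$, with Day convolution. It is a cocomplete base in the larger universe, and contains $\V$ as a full monoidal subcategory. Bar constructions and quotients are formed in $\Vh$ unless we say otherwise.

Quasi-isomorphisms in $\Vh$ are defined objectwise. If $X$ is a direct sum of objects of $\V$, then $\Vh(X,-)$ preserves them. In particular, a quasi-isomorphism between objects of $\V$ is a homotopy equivalence.
\end{notation}

\begin{convention}[Algebras and signs]
For a set $S$, the $S\times S$-indexed families in $\Vh$ form a monoidal dg-category under matrix multiplication. We write $\Hom$ for its morphism complexes, $\partial$ for their differential, and again $\one$ for its unit. An $A_\infty$-category with object set $S$ is an $A_\infty$-algebra in it. Once the object map of a functor $A\to B$ is fixed, we pull $B$ back to the objects of $A$ and regard the functor as a morphism of algebras.

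We use the degree-one operations $b_n:(sA)^{\otimes n}\to sA$ and the Koszul sign rule. The bar construction is $T(sA)=\bigoplus_{n\geq0}(sA)^{\otimes n}$, with differential $b$. Units give a closed map $\eta:\one\to sA$ of degree $-1$. For strict units,
\begin{equation}\label{signs}
b_2(\eta\otimes1)=1=-b_2(1\otimes\eta).
\end{equation}
\end{convention}

\begin{remark}\label{units}
Passing to $H^0\V$ turns an $A_\infty$-category into a possibly non-unital enriched category, and units are exactly its identities. This has three consequences.
\begin{itemize}
\item If $f:A\to B$ is a local equivalence and $B$ is unital, then $A$ and $f$ are unital.
\item Composition with an isomorphism of $H^0B$ is a homotopy equivalence of morphism objects.
\item Both $\h_0$ and $\h$ have the two-out-of-three property.
\end{itemize}
Also, if $g$ is unital and $H^0g$ is faithful, then $f$ is unital if and only if $gf$ is.
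\end{remark}

\begin{defn}
A strictly unital $A$ has \emph{split units} if $\one\to A$ has a retraction of degree zero, not necessarily closed. Put $\bar A=A/\one$. A retraction decomposes each $(sA)^{\otimes n}$, as a graded object, into \emph{words} in the letters $\eta$ and $s\bar A$. A cochain is \emph{normalized} if it vanishes on all words containing $\eta$.
\end{defn}

\begin{remark}[Cancellation]\label{cancel}
Suppose that families $b_n$ and $f_n$ satisfy the strict unit conditions, but not necessarily the $A_\infty$ relations. Then the relations do hold on every word containing $\eta$. Indeed, choose such a letter. The only surviving terms are the two in which $b_2$ absorbs it to the left or to the right, and they cancel by \eqref{signs}.
\end{remark}

\begin{example}[$E$]\label{E}
Let $E=\one\otimes\ZZ[\epsilon]/(\epsilon^2)$, where $|\epsilon|=-1$ and $d\epsilon=1$. This is a contractible dg algebra with split unit. For strictly unital $A$, the product $A\times E$ has the objects of $A$ and morphism objects $A(x,y)\oplus E$. It has split units, and the projection $A\times E\to A$ is a natural strict functor in $\h_0$.
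\end{example}

\subsection{Maurer--Cartan spaces}

Let $R_n=C^*(\Delta^n)$ be the dg ring of normalized cochains. By a \emph{filtered algebra} we mean a possibly curved $A_\infty$-algebra $\g$ over $\ZZ$, with degree-one operations $b_n$ for $n\ge0$, and a complete filtration $\g=F^1\supset F^2\supset\cdots$ such that
\[
b_n(F^{p_1},\dots,F^{p_n})\subset F^{p_1+\dots+p_n}\qquad(n\geq1).
\]
Each $\gr^p\g$ is a complex under $b_1$. Put $\kappa(x)=\sum_{n\geq0}b_n(x,\dots,x)$. Let $\MC(\g)$ be the simplicial set of degree-zero solutions of $\kappa(x)=0$ in $\g\otimes R_\bullet$.

The next lemma is a Goldman--Millson theorem; compare \cite{KW,MR}. We include the proof because we need the curved case over $\ZZ$.

\begin{lemma}\label{GM}
Let $\phi:\g\to\g'$ be a filtered $A_\infty$-morphism without constant term.
\begin{enumerate}[(a)]
\item If $\phi$ is strict and each $\gr^p\phi$ is onto, then $\MC(\phi)$ is a Kan fibration.
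\item If each $\gr^p\phi_1$ is a quasi-isomorphism, then $\MC(\phi)$ is a weak equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The $A_\infty$ relations give the Bianchi identity $\sum b_n(x,\dots,\kappa(x),\dots,x)=0$. So if $\kappa(x)\in F^p$, its class in $\gr^p$ is a cycle. Adding $y\in F^p$ to $x$ changes that class by $b_1y$.

(a) Suppose a horn lifting problem is solved modulo $F^p$. Lift the solution to a degree-zero element $x$ modulo $F^{p+1}$, with the prescribed image and the prescribed restriction to the horn. Then $\kappa(x)$ is a cycle in the acyclic complex $\ker(\gr^p\phi)\otimes C^*(\Delta^n,\Lambda^n_i)$, so $x$ can be corrected to a solution. Now pass to the limit.

(b) Put $X_p=\MC(\g/F^p)$. Let $Y_p$ consist of the degree-zero elements of $(\g/F^{p+1})\otimes R_\bullet$ that map into $X_p$. The map $Y_p\to X_p$ is a trivial Kan fibration, because $C^*(\Delta^n)\to C^*(\partial\Delta^n)$ is split onto as a map of graded groups.

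The map
\[
\kappa:Y_p\to K_p:=Z^1(\gr^p\g\otimes R_\bullet)
\]
is a Kan fibration: fill a horn in $Y_p$ arbitrarily, and correct the filler as in (a). Its fiber over zero is $X_{p+1}$, and $\pi_iK_p=H^{1-i}(\gr^p\g)$. These constructions are natural in $\phi$, which acts on $K_p$ through $\gr^p\phi_1$. By induction, $\phi$ is a weak equivalence on each $X_p$. The $X_p$ form a tower of Kan fibrations by (a), and its limit is $\MC(\g)$.
\end{proof}

\begin{notation}[$M$]
For unital $A$ and $B$, and for strictly unital $A$ and $B$ respectively, put
\[
M(A,B)=\Hom_{\A}(A,B\otimes R_\bullet),\qquad \Ms(A,B)=\Hom_{\Astr}(A,B\otimes R_\bullet).
\]
Here $B\otimes R_n$ has the same objects as $B$. The endofunctors $B\mapsto B\otimes R_n$ satisfy the assumptions on $P_\bullet$ in Proposition~\ref{frames} for $W=\h_0$, both on $\A$ and on $\Astr$.

For a fixed object map, consider the convolution algebra
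\[
\g(A,B)=\prod_{n\geq1}\Hom((sA)^{\otimes n},sB),
\]
filtered by arity. The $n$-simplices of $\MC(\g(A,B))$ are all the $A_\infty$-morphisms $A\to B\otimes R_n$. The unital ones form a union of components. Two functors in one component of $M(A,B)$ agree on objects and have homotopic linear terms.
\end{notation}

\begin{lemma}\label{invariance}
Let $A$ be unital over $\V$. Let $g:B\to B'$ be a unital functor over $\Vh$ that is bijective on objects and a quasi-isomorphism on morphism objects. Then $M(A,B)\to M(A,B')$ is a weak equivalence. In particular, for $B$ over $\V$,
\[
M(A,B)\simeq\Map_{\A[\h_0^{-1}]}(A,B).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{GM}(b) to $\g(A,B)\to\g(A,B')$ for each object map. The unital components correspond by Remark~\ref{units}. The last claim is Proposition~\ref{frames}.
\end{proof}

\subsection{Strictifying functors}

\begin{prop}\label{normalize}
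Let $A$ and $B$ be strictly unital, and let $A$ have split units. Then $\Ms(A,B)\to M(A,B)$ is a weak equivalence.
\end{prop}

\begin{proof}
Fix an object map and a retraction, and put $\g=\g(A,B)$. Let $f^0\in\g$ be the cochain that sends the one-letter word $\eta$ to $\eta$ and kills all other words. Twist $\g$ by $f^0$, that is, write morphisms as $f^0+g$. Since $B$ is strictly unital, twisting leaves $b_n$ unchanged for $n\geq2$. It introduces the curvature $\kappa(f^0)$, and it replaces $b_1$ by
\[
b_1'=b_1+b_2(f^0,-)+b_2(-,f^0).
\]
By the cancellation of Remark~\ref{cancel}, the normalized cochains form a curved subalgebra $\n$. Its Maurer--Cartan space is the part of $\Ms(A,B)$ with the given object map.

Consider a maximal run of $n+1$ letters $\eta$ in a word. In the value of $b_1'g$ on this word, $n+2$ terms delete one letter of the run by means of $b_2$. There is one for each adjacent pair inside the run. There is also one at each end of the run, where either $\eta$ is absorbed by the neighboring letter or, if there is none, $f^0$ acts. By \eqref{signs} these terms agree up to alternating signs. Hence
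\begin{equation}\label{run}
\text{their sum is }
\begin{cases}
0& n\text{ even},\\
\pm g(\text{the shortened word})& n\text{ odd}.
\end{cases}
\end{equation}

By Lemma~\ref{GM}(a), restriction along $\one\to A$ is a Kan fibration $M(A,B)\to M(\one,B)$; we keep the object map fixed throughout. We show that the base is contractible, and that $\MC(\n)$ is equivalent to the fiber over the strict unit map $\iota$.

\emph{Step 1: the base.} Take $A=\one$. Then $f^0=\iota$ and $\g=\prod_{n\geq1}\g_n$, where each $\g_n$ is a shift of $L=\Hom(\one,B)$. Consider the Kan fibration $\MC(\g)\to\MC(\g/\g_{\geq3})$.

Its fiber over $\iota$ is the Maurer--Cartan space of the twisted algebra $\g_{\geq3}$. Give $\g_n$ the weight $\lfloor(n-1)/2\rfloor$. This weight is superadditive, so it makes $\g_{\geq3}$ a filtered algebra. The graded piece $\g_{2p+1}\oplus\g_{2p+2}$ is the cone of an isomorphism, by \eqref{run}. So the fiber is contractible by Lemma~\ref{GM}(b).

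A simplex of $\MC(\g/\g_{\geq3})$ is a pair $(e,u)$ in $L\otimes R_n$, where $e$ is a degree-zero cycle and $du=\pm(e^2-e)$. Put $Z=Z^0(L\otimes R_\bullet)$. The unital pairs thus form the homotopy fiber of the map $e\mapsto e^2-e$, from the component of $1$ in $Z$ to the component of $0$. For $n\geq1$, an element of $\pi_n(Z,1)$ is represented by $1+x$ with $x\in L\otimes C^*(\Delta^n,\partial\Delta^n)$. Its image is $x+x^2=x$, because the square of the top cochain vanishes. So this map is a weak equivalence, and its homotopy fiber is contractible. It follows that $M(\one,B)$ is contractible.

\emph{Step 2: the fiber.} Return to general $A$. Let $F^p\subset\g$ consist of the cochains vanishing on words with fewer than $p$ letters from $s\bar A$. The bar differential never increases the number of such letters, so $F^1$ is a filtered algebra under the twisted operations. The fiber over $\iota$ is $\MC(F^1)$, and $\n\subset F^1$.

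Up to shifts, $\gr^p$ is a product of copies of $\Hom((s\bar A)^{\otimes p},sB)$. They are indexed by the numbers $n_0,\dots,n_p\geq0$ of letters $\eta$ in the $p+1$ gaps. The differential is $\partial+\sum_j\delta_j$, where $\delta_j$ raises $n_j$ by one. By \eqref{run}, $\delta_j$ is zero for $n_j$ even and is $\pm\id$ for $n_j$ odd.

The factor with all $n_j=0$ is $\gr^p\n$. Its complement is the direct sum, over $j$, of the subcomplexes on which $n_0=\dots=n_{j-1}=0<n_j$. The $j$th of these is the cone of the isomorphism $\delta_j$ from the part with $n_j$ odd to the part with $n_j$ even. So $\gr^p\n\to\gr^p$ is a quasi-isomorphism, and Lemma~\ref{GM}(b) finishes the proof.
\end{proof}

\subsection{Strictifying categories}

We first strictify in $\Vh$, and then transfer the result back to $\V$.

\begin{lemma}\label{yoneda}
For unital $A$ over $\V$ there are a dg-category $D$ over $\Vh$ and a unital functor $Y:A\to D$ that is the identity on objects and a quasi-isomorphism on morphism objects.
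\end{lemma}

\begin{proof}
Put $T=T(sA)$. The quotient $\bar T=T/\one$ is a right dg $T$-comodule, cofree on $sA$ as a graded comodule. Let $D$ represent the functor $X\mapsto\Hom_T(X\otimes\bar T,\bar T)$. Concretely, $D(x,y)(V)$ is the value of this functor on $V\in\V$ placed in the entry $(x,y)$. Composition makes $D$ a dg-category. The $A_\infty$ relations say that the families $(b_{n+m})_{m\geq1}$ define the components $Y_n$ of an $A_\infty$-functor $A\to D$.

Up to shift, the cone of $\Hom(X,Y_1)$ is
\[
K=\Hom_T(X\otimes T,\bar T)=\prod_{n\geq0}\Hom(X\otimes(sA)^{\otimes n},sA).
\]
Its differential is $d\phi=\sum_{j\ge 0}b_{1+j}(\phi\otimes1^{\otimes j})-(-1)^{|\phi|}\phi(1\otimes b)$. Define $H\phi=(-1)^{|\phi|}\phi(1_X\otimes\eta\otimes1_T)$, so that $H$ inserts a unit at the start of the word. In $dH+Hd$ all terms cancel except those in which $\eta$ enters an operation. What remains in arity $n$ is
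\[
\pm b_{n+2}(\phi_0\otimes\eta\otimes1^{\otimes n})
+\sum_{j=1}^n\pm\phi_{n-j+1}\bigl(1_X\otimes b_{j+1}(\eta\otimes1^{\otimes j})\otimes1^{\otimes n-j}\bigr).
\]
This map preserves the complete arity filtration. On $\gr^0$ it is given by right multiplication by the unit, and on $\gr^n$ for $n\geq1$ by left multiplication by the unit, up to sign. It is therefore a quasi-isomorphism. It is also null-homotopic, so $K$ is acyclic.

Thus $Y_1$ is a quasi-isomorphism. Finally, $H^0Y$ is a multiplicative bijection on morphisms, so it preserves identities.
\end{proof}

\begin{lemma}\label{transfer}
Let $D$ be a dg-category over $\Vh$ whose morphism objects are quasi-isomorphic to objects of $\V$. Then there are a strictly unital $A'$ over $\V$ with split units, and a strictly unital functor $A'\to D$ that is the identity on objects and a quasi-isomorphism on morphism objects.
\end{lemma}

\begin{proof}
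Choose a quasi-isomorphism $p:X\to D$, where $X$ has entries in $\V$, and a lift $e:\one\to X$ of the unit up to homotopy. Replace $X$ by the mapping cylinder of $e$. We may then assume that $e$ has a graded retraction, that $pe$ is the unit of $D$, and that $\bar X=X/\one$ has entries in $\V$.

Put $f_1=p$. We construct strictly unital $b_n$ and $f_n$ on $X$ by induction on $n\geq2$. The two relations in arity $n$ read
\[
\partial b_n=u,\qquad \partial f_n-pb_n=v,
\]
where $u$ and $v$ involve only lower components. As usual in homotopy transfer, the lower relations show that $(u,v)$ is a cycle in a shift of $\Hom((sX)^{\otimes n},\Cone p)$. We seek a primitive.

Start with any pair $(b_n,f_n)$ having the values required by strict unitality on words containing $\eta$. The error in the two relations is a cycle, and it is normalized by Remark~\ref{cancel}. So it lies in a shift of $\Hom((s\bar X)^{\otimes n},\Cone p)$. This complex is acyclic, since the entries of $(s\bar X)^{\otimes n}$ are sums of objects of $\V$. Subtracting a normalized primitive of the error completes the step.
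\end{proof}

\begin{prop}\label{strictify}
For every unital $A$ over $\V$ there are a strictly unital $A'$ over $\V$ with split units, and functors $A\to A'$ and $A'\to A$ in $\h_0$.
\end{prop}

\begin{proof}
The two lemmas give $A\to D\leftarrow A'$. By Lemma~\ref{invariance}, each of these functors lifts through the other, up to a path in $M(-,D)$. The lifts are the identity on objects. Their linear terms are quasi-isomorphisms between objects of $\V$, hence homotopy equivalences.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of part (a)]
First take $W=\h_0$. Let $A$ be strictly unital with split units. By Proposition~\ref{normalize} and Lemma~\ref{invariance}, the functor $\Ms(A,-)$ inverts $\h_0$. Proposition~\ref{frames} then identifies
\[
\Map_{\Astr[\h_0^{-1}]}(A,B)\to\Map_{\A[\h_0^{-1}]}(A,B)
\]
with the weak equivalence $\Ms(A,B)\to M(A,B)$. By Example~\ref{E}, every object of $\Astr[\h_0^{-1}]$ is equivalent to one with split units. So our functor is fully faithful. It is essentially surjective by Proposition~\ref{strictify}.

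For general $W$, it suffices to show that each $f:A\to B$ in $W$ is equivalent, as an arrow of $\A[\h_0^{-1}]$, to a strictly unital functor in $W$. Compose $f$ with functors $A'\to A$ and $B\to B'$ from Proposition~\ref{strictify}. By Proposition~\ref{normalize}, the composite is joined to a strictly unital $f'$ by an edge $A'\to B'\otimes R_1$. The two evaluations $B'\otimes R_1\to B'$ lie in $\h_0$ and have a common section. Hence $f'$ is equivalent to $f$, and $f'\in W$ by two-out-of-three.
\end{proof}

For part (b) we use the unital bar--cobar construction; see \cite{Pos} and \cite{COS} for the case of complexes.

\begin{lemma}\label{cobar}
Let $\V$ be cocomplete and let $A$ be strictly unital with split units. There is a strictly unital functor $u:A\to UA$ to a dg-category over $\V$, through which every strictly unital functor from $A$ to a dg-category factors by a unique dg functor. Moreover $u\in\h_0$.
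\end{lemma}

\begin{proof}
In this proof, sums and quotients are formed in $\V$. As a graded category, $UA$ is free on $s^{-1}\bigoplus_{n\geq1}(s\bar A)^{\otimes n}$. Let $u$ be $f^0$ plus the tautological normalized cochain. The functor relation for $u$, on words without $\eta$, prescribes a derivation $d$ on the generators. The relation then holds on all words by Remark~\ref{cancel}, and it implies $d^2=0$.

Let $F_p\subset UA$ be the part involving at most $p$ letters from $\bar A$ in total. It is a finite twisted complex of shifts of tensor powers of $\bar A$, so it exists in $\V$, and $UA$ is the colimit of the $F_p$. The universal property holds by construction.

The map $u_1$ identifies $A$ with $F_1$. On $F_p/F_{p-1}$ only the differential of $\bar A$ and the deconcatenation of generators survive. So, up to shift,
\[
F_p/F_{p-1}\cong\bar A^{\otimes p}\otimes(\ZZ\xrightarrow{\ \cong\ }\ZZ)^{\otimes(p-1)},
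\]
which is contractible for $p\geq2$. A graded split inclusion with contractible quotient splits by a closed map. Hence $UA$ is the sum of $A$ and contractible objects.
\end{proof}

\begin{proof}[Proof of part (b)]
Put $U'A=U(A\times E)$. This defines a functor $\Astr\to\dg$, with natural maps $A\leftarrow A\times E\to U'A$ in $\h_0$. So $U'$ preserves $W$. If $A$ is a dg-category, the projection $A\times E\to A$ extends to a natural dg functor $U'A\to A$, which lies in $\h_0$ by two-out-of-three. Natural transformations with components in $W$ become equivalences after localization, so $U'$ induces an inverse to the inclusion.
\end{proof}

\subsection{The hypotheses are needed}\label{sharp}

\begin{example}[Cones]
Let $\V$ consist of graded vector spaces over a field $k$, with zero differentials. Then $\h_0$ is the class of isomorphisms, so inverting it changes nothing. Let $B=k[\epsilon]/(\epsilon^2)$ with $|\epsilon|=-1$. By \eqref{run}, the assignments $f_1(1)=1$, $f_2(1,1)=\epsilon$ and $f_n=0$ for $n\geq3$ define a unital functor $k\to B$. It is not strictly unital, so $\Astr\to\A$ is not full.
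\end{example}

\begin{example}[Colimits]
Let $\V$ consist of finite-dimensional complexes over a countable field $k$, and let $A=k[x]/(x^2)$ with $|x|=1$. For $B=A$, the algebra $\n$ is a shift of $tk[[t]]\otimes A$, which is graded commutative with zero differential and zero curvature. Every element of $tk[[t]]\,x$ is a Maurer--Cartan element. Edges are conjugations by elements of $1+tk[[t]]$, and these act trivially. So $A$ has uncountably many homotopy classes of endomorphisms in $\Astr[\h_0^{-1}]$.

In $\dg[\h_0^{-1}]$, a class of endomorphisms of $A$ is represented by a zigzag. Following the unique object of $A$ along the zigzag replaces it by a zigzag of finite-dimensional dg algebras. Up to isomorphism there are only countably many of these. So the conclusion of Theorem~\ref{main}(b) fails for this base.
\end{example}

\begin{example}[Split units]
The hypothesis of Proposition~\ref{normalize} is necessary for every $A$. The zero functor $A\to E$ is unital, because $E$ is contractible. But the linear term of any strictly unital functor $A\to E$, followed by the graded projection $E\to\one$, splits the units of $A$.
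\end{example}

\section{Enrichments, mapping spaces and internal homs}

\subsection{Proof of Theorem~\ref{enriched}}

\begin{recollection}[Rectification]\label{haugseng}
Let $\mathbf V$ be a left proper, tractable, biclosed monoidal model category with cofibrant unit, satisfying the non-symmetric monoid axiom. Let $\mathbf V_\infty$ be its monoidal $\infty$-category. Haugseng \cite[\S5]{Hau} proves that $\Algc(\mathbf V_\infty)_{\mathrm{Set}}$ is the localization of the category of $\mathbf V$-categories at the functors that are bijective on objects and weak equivalences on morphism objects. The comparison preserves object sets and morphism objects. Under it, Dwyer--Kan equivalences correspond to fully faithful and essentially surjective maps.
\end{recollection}

\begin{proof}[Proof of Theorem~\ref{enriched}]
Give $\mathbf V=Z^0\Vh$ the projective model structure, with generating cofibrations $X\to\Cone(\id_X)$ for $X\in\V$. It is tractable, and it is left proper because cofibrations are injective. It is a monoidal model category with cofibrant unit, because $\V$ contains $\one$ and is closed under $\otimes$.

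A trivial cofibration is the inclusion of a summand with contractible complement. The same is true of its pushout-product, on either side, with any split inclusion. Pushouts, transfinite composites and retracts of such maps are injective quasi-isomorphisms. So the monoid axiom holds.

Let $\w_0$ be the class of unital functors over $\Vh$ that are bijective on objects and quasi-isomorphisms on morphism objects. Theorem~\ref{main} for the base $\Vh$, followed by Recollection~\ref{haugseng}, gives
\begin{equation}\label{big}
\A(\Vh)[\w_0^{-1}]\simeq\dg(\Vh)[\w_0^{-1}]\simeq\Algc(\mathbf V_\infty)_{\mathrm{Set}}.
\end{equation}
We identify a full subcategory at each end.

The functor $\A(\V)[\h_0^{-1}]\to\A(\Vh)[\w_0^{-1}]$ is fully faithful. Indeed, by Lemma~\ref{invariance} and Proposition~\ref{frames}, both mapping spaces from $A$ to $B$ are $M(A,B)$. By Lemma~\ref{transfer} and the first equivalence in \eqref{big}, the essential image consists of the categories with small object set whose morphism objects are quasi-isomorphic to objects of $\V$.

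The monoidal inclusion of $Z^0\V$ into the cofibrant objects of $\mathbf V$ induces a monoidal functor $\V_\infty\to\mathbf V_\infty$ \cite[\S4.1.7]{HA}. It is fully faithful, since Proposition~\ref{frames} computes both mapping spaces from $X$ to $Y$ as $Z^0(\V(X,Y)\otimes R_\bullet)$. Hence $\Algc(\V_\infty)_{\mathrm{Set}}$ is the full subcategory of $\Algc(\mathbf V_\infty)_{\mathrm{Set}}$ given by the same conditions on object sets and morphism objects.

So \eqref{big} restricts to the first equivalence of the theorem. It preserves homotopy categories and maps of morphism objects, so it matches $\h$ with the fully faithful and essentially surjective maps. Inverting these gives the second equivalence.
\end{proof}

\subsection{Nerves and path objects}

\begin{recollection}[Convolution categories]
Let $\Gamma_n$ be the normalized chains on $\Delta^n$, with the Alexander--Whitney coproduct. We regard it as a dg cocategory whose objects are the vertices, each simplex going from its first vertex to its last. Let $\Gamma$ be a tensor product of some $\Gamma_n$ and at most one bar construction.

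The twisting cochains from $\Gamma$ to $B$ are the objects of an $A_\infty$-category $[\Gamma,B]$; see \cite{Lyu,BLM}. A morphism from $f$ to $g$ is a family of maps $\Gamma(x,y)\to B(fx,gy)$. The operations are induced by those of $B$, with the twisting cochains inserted in all possible ways. If there is no bar factor, the morphism objects are finite twisted complexes, and $[\Gamma,B]$ is defined over $\V$. Otherwise it is defined over $\ZZ$. For $\Gamma'$ without a bar factor there is the exponential law
\[
[\Gamma,[\Gamma',B]]\cong[\Gamma\otimes\Gamma',B]\cong[\Gamma',[\Gamma,B]].
\]
These formulas never permute two objects of $\V$, so they are valid over any base.

By definition, $\Fun(A,B)\subset[T(sA),B]$ is the full subcategory of unital functors. Its morphism complexes are complete for the filtration by arity. The $n$-simplices of the nerve $N(B)$ are the objects of $[\Gamma_n,B]$; compare \cite{Fa1}.
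\end{recollection}

\begin{lemma}\label{kan}
Let $A$ and $B$ be unital.
\begin{enumerate}[(a)]
\item $\Fun(A,B)$ is cohomologically unital. A morphism of $H^0\Fun(A,B)$ is invertible if and only if it is objectwise invertible.
\item If $C$ is cohomologically unital over $\ZZ$, the semisimplicial set $N(C)^\sim$ has all horn fillers.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $B\to B'$ in $\h_0$ with $B'$ strictly unital. Then $\Fun(A,B')$ is strictly unital. The arity filtration shows that $\Fun(A,B)\to\Fun(A,B')$ is a quasi-isomorphism on morphism complexes, which gives the first claim. The same filtration shows that composition with an objectwise invertible morphism is a quasi-isomorphism. Conversely, evaluation at an object preserves identities, and hence isomorphisms.

(b) One-dimensional horns are filled by representatives of identities. For $\Lambda^n_i$ with $n\geq2$, the missing components $x=x_{[n]}$ and $y=x_{[n]\setminus i}$ must satisfy $b_1y=u$ and $b_1x+\lambda y=v$, with $u$ and $v$ given. Here $\lambda=\pm\id$ for an inner horn. For an outer horn, $\lambda$ is composition with an invertible edge. The Bianchi identity says that $(u,v)$ is a cycle in the cone of $\lambda$. That cone is acyclic, so the equations can be solved. When $n=2$, the new edge is invertible by two-out-of-three.
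\end{proof}

Let $P_nB\subset[\Gamma_n,B]$ be the full subcategory on the simplices whose edges are all invertible in $H^0B$.

\begin{lemma}\label{paths}
The $P_n$ are endofunctors of $\A$ satisfying the assumptions on $P_\bullet$ in Proposition~\ref{frames}, for $W=\h$ and $I$ the category of injections. Moreover,
\[
\Hom_\A(A,P_\bullet B)=N(\Fun(A,B))^\sim .
\]
\end{lemma}

\begin{proof}
Clearly $P_0B=B$. The object $P_nB(x,y)$ is a twisted sum of shifts of $B(x_{\min\sigma},y_{\max\sigma})$, over the nonempty subsets $\sigma\subset[n]$. Restriction to the face opposite $0$ is graded split, and its kernel consists of the summands with $0\in\sigma$.

Filter this kernel by the cardinality of $\tau=\sigma\setminus\{0,1\}$. The graded pieces are sums of cones of maps from the summand $\{0\}\cup\tau$ to the summand $\{0,1\}\cup\tau$. Such a map is $\pm\id$ if $\tau$ is nonempty, and is composition with the invertible edge $y_{01}$ otherwise. So the kernel is contractible. The same holds for the face opposite $n$.

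It follows that every vertex evaluation $\ev_i:P_nB\to B$ is a local equivalence. It is surjective on objects, by Lemma~\ref{kan}(b) applied to the category with morphism complexes $\V(\one,B(x,y))$. By Remark~\ref{units}, $P_n$ is an endofunctor of $\A$, and all structure maps lie in $\h$.

The exponential law identifies $P_mP_nB$ with the full subcategory of $[\Gamma_m\otimes\Gamma_n,B]$ on which the edges in both directions are invertible. This description is symmetric in $m$ and $n$. The same law identifies a unital functor $A\to P_nB$ with an $n$-simplex of $N(\Fun(A,B))$ whose edges are objectwise invertible. Lemma~\ref{kan}(a) now gives the last claim.
\end{proof}

\subsection{Computations of mapping spaces}

Fix a unital $A$, and put $\Phi(B)=N(\Fun(A,B))^\sim$. Call $K\in\V$ \emph{$A$-acyclic} if
\[
\V\bigl(A(x_0,x_1)\otimes\dots\otimes A(x_{r-1},x_r),K\bigr)
\]
is acyclic for all $r\geq0$ and all objects $x_i$. For $r=0$ the tensor product is $\one$.

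\begin{lemma}\label{brown}
Let $g:B\to B'$ be unital and essentially surjective on $H^0$. If the cone of every $g_1:B(x,y)\to B'(gx,gy)$ is $A$-acyclic, then $\Phi(g)$ is an equivalence.
\end{lemma}

\begin{proof}
First suppose that $g$ is strict, surjective on objects, and graded split onto on morphism objects. Its kernels $K$ are then $A$-acyclic. We claim that $\Phi(g)$ has the right lifting property for all $\partial\Delta^n\subset\Delta^n$.

For $n=0$ we must lift a functor $A\to B'$. Lift its object map, and then lift its components by induction on the arity $r$. The error of an arbitrary graded lift is a cycle in the acyclic complex $\Hom((sA)^{\otimes r},sK)$, so it can be corrected. The resulting functor is unital because $H^0g$ is faithful.

For $n\geq1$ we must lift the top component of a simplex. By the arity filtration, $\Fun(A,B)\to\Fun(A,B')$ is onto on morphism complexes, with acyclic kernels. So an arbitrary lift can again be corrected. A lift of an invertible edge is invertible, since this functor is fully faithful on $H^0$. This proves the claim.

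The target $\Phi(B')$ has all horn fillers, so it admits degeneracies by \cite[Theorem~5.7]{RS}. The lifting property first gives a section of $\Phi(g)$. Lifting a constant homotopy then shows that the section is a homotopy inverse.

For general $g$ we use Brown's factorization argument \cite{Br}. Write $P_1B'=B'\oplus J$ on graded morphism objects, where $J$ is the kernel of $\ev_0$. Form the pullback
\[
\xymatrix{
Q\ar[r]^-{G}\ar[d]_{\pi}&P_1B'\ar[d]^{\ev_0}\\
B\ar[r]^-{g}&B'.
}
\]
Explicitly, an object of $Q$ is an object $x$ of $B$ together with an invertible edge $gx\to y$, and the graded morphism objects are $B\oplus J$. The functor $\pi$ is the strict projection. We have $G_1=g_1\oplus\id_J$ and $G_n=(g_n\pi^{\otimes n},0)$ for $n\geq2$. The operations of $Q$ are the unique ones making $\pi$ and $G$ functors. Since $J$ is contractible, $Q$ and these functors are unital.

Each of $\pi$, $\ev_0$, $\ev_1$ and $\ev_1G$ is strict, surjective on objects and graded split onto. The first three have contractible kernels. The kernels of the last are shifts of cones of $g_1$, composed with an invertible edge, so they are $A$-acyclic. By the first part of the proof, $\Phi$ inverts all four. Hence it inverts $G$, and then $g$.
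\end{proof}

\begin{proof}[Proof of Theorem~\ref{maps}(a)]
Contractible objects are $A$-acyclic, so $\Phi$ inverts $\h$ by Lemma~\ref{brown}. Apply Lemma~\ref{paths} and Proposition~\ref{frames}. The comparison map of that proposition is natural in both variables.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{hproj}]
Tensor products of homotopically projective complexes are homotopically projective. So if $A$ is homotopically projective, every acyclic complex is $A$-acyclic. Then $\Phi$ inverts $\w$, and Proposition~\ref{frames} applies with $W=\w$.

Conversely, suppose that the natural map is an equivalence for all $B$. Then $\Phi$ inverts $\w$. Choose a quasi-equivalence $q:A'\to A$ with $A'$ unital and homotopically projective \cite[Remark~1.8]{Tan}. Since $\Phi(q)$ is onto on components, there is a functor $f:A\to A'$ with $qf$ naturally isomorphic to $\id_A$. Hence $(qf)_1$ is a homotopy equivalence. So each $A(x,y)$ is a homotopy retract of $A'(fx,fy)$, and is homotopically projective.
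\end{proof}

\subsection{Computation of internal homs}

Now let $\V$ be the base of dg modules over a commutative dg ring. Then $\Fun(A,B)$ is defined over $\V$, and the exponential law holds with two bar factors. Our filtration arguments for its morphism complexes remain valid after applying $\V(X,-)$, for any $X$. They therefore yield homotopy equivalences in $\V$.

For strictly unital $A$ and $B$, let $\Funs(A,B)\subset\Fun(A,B)$ consist of the strictly unital functors and the cochains that vanish whenever an input is a strict unit.

\begin{lemma}\label{funstr}
If $A$ has split units, the inclusion $\Funs(A,B)\to\Fun(A,B)$ lies in $\h$.
\end{lemma}

\begin{proof}
The category $B\otimes R_1$ is the full subcategory of $P_1B$ on the edges given by strict units. So an edge of $M(A,B)$ is a natural isomorphism, and Proposition~\ref{normalize} gives essential surjectivity.

Filter the morphism complex between two strictly unital functors by the number $p\geq0$ of letters from $s\bar A$. On the associated graded, only the part $f^0$ of either functor contributes to the differential. Step~2 of Proposition~\ref{normalize} now applies to each $\gr^p$, including $p=0$, where there is a single gap. So the inclusion is a local equivalence.
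\end{proof}

\begin{proof}[Proof of Theorem~\ref{maps}(b)]
We first check that $\Fun$ descends to the localization. By the arity filtration, $\Fun(A,-)$ preserves local equivalences. Taking a strictly unital model of $B$ shows that $\Fun(A,B)$ is unital. By Lemma~\ref{kan}(a), an objectwise invertible idempotent of $H^0\Fun(A,B)$ is an identity. It follows that $\Fun$ is a functor $\A^\op\times\A\to\A$.

It also follows that $\Fun(C,\Fun(A,B))$ is the full subcategory of $[T(sC)\otimes T(sA),B]$ on the twisting cochains that are unital in each variable. This description is symmetric in $A$ and $C$. By part (a) and the Yoneda lemma, $\Fun(-,B)$ therefore sends $\h$ to equivalences of $\A[\h^{-1}]$. Part (a) also supplies the essential surjectivity needed to see that $\Fun(A,-)$ preserves $\h$.

The tensor product of dg-categories preserves $\h$, so it induces a symmetric monoidal structure on $\dg[\h^{-1}]$. For dg-categories $C$ and $A$, the shuffle map
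\[
\nabla:T(sC)\otimes T(sA)\to T(s(C\otimes A))
\]
is a map of dg cocategories, natural for dg functors. By part (a) it induces a natural map
\begin{equation}\label{adjunction}
\Map_{\A[\h^{-1}]}(C\otimes A,B)\to\Map_{\A[\h^{-1}]}(C,\Fun(A,B)).
\end{equation}
By Theorem~\ref{main}, it remains only to prove that \eqref{adjunction} is an equivalence. Both sides invert $\h$ in each variable. So we may assume that $B$ is strictly unital, and that $C$ and $A$ have split units (Example~\ref{E}). Then $C\otimes A$ has split units too.

Among strictly unital categories, $N(-)^\sim$ sends strictly unital quasi-equivalences to equivalences \cite{Fa1,Tan}. By this fact, Lemma~\ref{funstr} and part (a), it suffices to show that
\[
\nabla^*:\Funs(C\otimes A,B)\to\Funs(C,\Funs(A,B))
\]
is a quasi-equivalence.

Give the units weight $0$, and give $\bar C$ and $\bar A$ weight $1$. This defines increasing multiplicative filtrations on $C$, $A$ and $C\otimes A$. We have $\gr(C\otimes A)=\gr C\otimes\gr A$, where $\gr C=\one\oplus\bar C$ and $\gr A=\one\oplus\bar A$ are augmented square-zero categories. Filter normalized cochains on both sides by the total weight of their inputs. These filtrations are complete. On the associated graded, $\nabla^*$ is precomposition with the shuffle map
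\[
T(s\bar C)\otimes T(s\bar A)\to T\bigl(s\,\overline{\gr C\otimes\gr A}\bigr)
\]
of normalized bar constructions of augmented categories. By the Eilenberg--Zilber theorem this map is a chain homotopy equivalence in each weight.

Hence $\nabla^*$ is a quasi-isomorphism on morphism complexes. For each object map, the strictly unital functors on either side are the Maurer--Cartan elements of the curved algebra of normalized cochains of positive weight, twisted by $f^0$ as in Proposition~\ref{normalize}. Lemma~\ref{GM}(b) applies to the map between these two algebras. So every object of the target is joined by a Maurer--Cartan edge to an object in the image. Such an edge is an objectwise invertible natural transformation, so $\nabla^*$ is essentially surjective.
\end{proof}

\end{document}
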